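\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{question}[theo]{Question}
\newenvironment{dem}[1][Proof]{\par\vskip 2mm\noindent{\it #1} : }{\hfill$\square$\par\vskip 2mm}

\title{Bounded variance and limit law for effective resistance of random electric networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
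\maketitle

\begin{abstract}
We consider i.i.d.\ positive resistances with an arbitrary law on $\ZZ^d$, $d\geq 2$, and the $p$-resistance between $0$ and a distant vertex $v$, for any $p>1$. The case $p=2$ is the usual effective resistance. We show that the variance converges to a finite limit as $v$ goes to infinity if and only if the minimum of $2d$ resistances is square integrable. With no moment assumption, the suitably centred $p$-resistance converges in distribution, without rescaling, to a sum of two independent variables, one for each pole. The proofs rest on a large-scale regularity estimate which holds for every law of the resistances.
\end{abstract}

\section{Introduction}

This paper determines the fluctuations of the resistance between two distant vertices of $\ZZ^d$ when the edges carry i.i.d.\ resistances. We begin with the deterministic notation (see Soardi \cite{Soardi} for background). Let $E$ be the set of edges of $\ZZ^d$, and let $r=(r_e)_{e\in E}$ be a family of resistances in $(0,\infty)$. For an antisymmetric function $\theta$ on the oriented edges, put $\dive\theta(x)=\sum_{y\sim x}\theta(xy)$. We call $\theta$ a unit flow from $0$ to $v$ if $\dive\theta=\mathbf 1_0-\mathbf 1_v$. For $p>1$, the \emph{point-to-point $p$-resistance} is
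\begin{equation}\label{eqdef}
\cR^p_r(0\leftrightarrow v)=\inf_\theta\sum_{e\in E}r_e|\theta(e)|^p\;,
\end{equation}
where $\theta$ ranges over these flows. For $p=2$ it is the effective resistance.

Now let the $r_e$ be independent with common law $\nu$. Call $\nu$ \emph{elliptic} if its support is a compact subset of $(0,\infty)$. In that case the mean of (\ref{eqdef}) has order $|v|^{1-(d-1)(p-1)}$, $\log|v|$ or $1$, according as $p$ is smaller than, equal to or larger than $d/(d-1)$. Benjamini and Rossignol \cite{BR} studied the variance for symmetric Bernoulli laws. Their main theorem is the bound $O((\log|v|)^{2/3})$ for $d=p=2$, and they conjectured that the true order is $1$. For general $p\leq d/(d-1)$, they bounded the variance by a multiple of the mean divided by its logarithm.

The later results on this problem that we know of concern $p=2$. A preprint of Benaim, Benjamini and Rossignol \cite{BBR} states that the variance is bounded on $\ZZ^2$ when $r_e$ is bounded and $1/r_e$ has a fourth moment.\footnote{We do not use this. The proof relies on Proposition 2.2 of \cite{BBR}, which does not hold as stated: for unit resistances on $\ZZ^2$ and adjacent poles, it would bound by $1/4$ a current equal to $1/2$.} It also conjectures that the centred resistance converges in distribution (Conjecture 4.4 there). For elliptic laws, a bounded variance follows from the Efron--Stein inequality and the Green function estimates of Marahrens and Otto \cite{MO}, and Rossignol \cite{Ros} showed that this inequality gives the right order. Andres, Deuschel and Slowik \cite{ADS} found the leading term of the planar potential kernel for a class of degenerate laws. Dario and Gu \cite{DG} found its random constant term for conductances in $\{0\}\cup[\lambda,1]$; this is the closest precursor of Theorem \ref{thmlaw} below. So the linear elliptic case was largely understood. Our aim is to treat all laws and all exponents.

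Let $Y$ be the minimum of $2d$ independent variables with law $\nu$. Our main result is the following.

\begin{theo}\label{thmmain}
Let $d\geq2$ and $p>1$, and let $\nu$ be a probability measure on $(0,\infty)$ which is not a Dirac mass. If $\EE(Y^2)<\infty$, there is $\sigma^2\in(0,\infty)$ such that
$$\Var\bigl(\cR^p_r(0\leftrightarrow v)\bigr)\longrightarrow\sigma^2\qquad\mbox{as }|v|\to\infty\;.$$
If $\EE(Y^2)=\infty$, then $\cR^p_r(0\leftrightarrow v)$ is not square integrable for any $v\neq0$.
\end{theo}

It comes from a description of the fluctuations which needs no moment assumption. Define the shifts by $(\tau_vr)_e=r_{e+v}$.

\begin{theo}\label{thmlaw}
Let $d$, $p$ and $\nu$ be as in Theorem \ref{thmmain}. There are real numbers $m_v$ and a non-degenerate real random variable $X=X(r)$ such that, as $|v|\to\infty$,
\begin{equation}\label{eqlaw}
\cR^p_r(0\leftrightarrow v)-m_v-X(r)-X(\tau_vr)\longrightarrow0
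\end{equation}
in probability. In particular, $\cR^p_r(0\leftrightarrow v)-m_v$ converges in distribution to the sum of two independent copies of $X$. If $\EE(Y^2)<\infty$, then $X\in L^2$ and (\ref{eqlaw}) holds in $L^2$.
\end{theo}

In the last case one may centre $X$ and take $m_v$ to be the mean. Hence both conjectures mentioned above hold as soon as the variance is finite. For $p<d/(d-1)$, a bound which was a power of $|v|$, up to a logarithm, is replaced by a constant. The restrictions on $d$ and $p$ are necessary. For $d=1$ the variance is linear in $|v|$. For $p=1$, (\ref{eqdef}) is a first passage time, whose variance diverges on $\ZZ^2$ for exponential weights, for instance (Newman and Piza \cite{NP}).

Throughout, $d\geq2$, $|x|$ is the $\ell^\infty$-norm, $\Lambda(x,t)=\{y\in\ZZ^d:|y-x|\leq t\}$ and $\Lambda_t=\Lambda(0,t)$. We write $\osc_Au=\sup_Au-\inf_Au$. The letter $C$ denotes finite positive constants, which may depend on $d$, $p$, $\nu$ and on fixed auxiliary parameters, but not on $v$. We abbreviate $f_v(r)=\cR^p_r(0\leftrightarrow v)$.

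Here is the plan. Section \ref{sec:general} collects the basic tools and gives a criterion for (\ref{eqlaw}). In Section \ref{sec:Zd} we prove the two theorems, assuming two propositions on the current: that it decays almost like the power $1-d$ of the distance to the poles, and that it converges when $v$ goes to infinity. These are proved in Sections \ref{sec:decay} and \ref{sec:unique}. Section \ref{sec:remarks} contains some questions.

\section{A general criterion}\label{sec:general}

\subsection{Currents and potentials}

Let $q=p/(p-1)$ and $c_e=r_e^{1-q}$. Orient each edge $e$ from $e_-$ to $e_+$ in the positive coordinate direction. For $u:\ZZ^d\to\RR$ and $U\subset\RR^d$, put $\nabla u(e)=u(e_+)-u(e_-)$ and
$$j_u(e)=c_e|\nabla u(e)|^{q-2}\nabla u(e)\;,\qquad\cE(u;U)=\sum_{e:\,e_-\in U}c_e|\nabla u(e)|^q\;,\qquad\cE(u)=\cE(u;\RR^d)\;.$$
We say that $u$ is \emph{harmonic} at $x$ if $\dive j_u(x)=0$. On a finite set, this is equivalent to minimizing the energy given the values outside the set. Since $t\mapsto|t|^{q-2}t$ is strictly increasing, we have a \emph{comparison principle}: if $\dive j_u(x)=\dive j_{u'}(x)$ and $u-u'$ has a local extremum at $x$, then $u-u'$ takes the same value at $x$ and at all its neighbours.

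We say that $u$ satisfies the \emph{maximum principle} in $V$ if, for every finite $A\subset V$, the values of $u$ on $A$ lie between its extreme values on the outer vertex boundary $\partial A$. Harmonic functions have this property. It is preserved by composition with nondecreasing functions, such as the truncations $T_{a,b}(t)=\max(a,\min(t,b))$.

\begin{lemm}\label{lemmpot}
The infimum (\ref{eqdef}) is attained at a unique flow $\theta^v_r$, and $|\theta_r^v|\leq1$. Moreover $\theta^v_r=j_u$ for a function $u$ such that $u\geq u(0)=0$ and
\begin{equation}\label{eqtrunc}
\cE(T_{a,b}\circ u)\leq b-a\qquad\mbox{for all }a\leq b\;.
\end{equation}
\end{lemm}
\begin{dem}
Identify all vertices outside $\Lambda_N$. On this finite graph the optimal flow has energy at most $f_v(r)$. By Lagrange multipliers it equals $j_{u_N}$ for some $u_N$, and we may assume $0=u_N(0)\leq u_N\leq u_N(v)$. For $0\leq t<u_N(v)$, the currents entering $\{u_N>t\}$ are positive and add up to $1$. Hence $|j_{u_N}|\leq1$ and, integrating over $t\in[a,b]$,
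$$\cE(T_{a,b}\circ u_N)\leq\sum_e|j_{u_N}(e)|\,|\nabla(T_{a,b}\circ u_N)(e)|\leq b-a\;.$$
Take a pointwise limit along a subsequence and apply Fatou's lemma. Uniqueness follows from strict convexity.
\end{dem}

\subsection{Detours and shells}

We handle extreme resistances with two devices from first passage percolation, due to Cox and Durrett \cite{CD} and Kesten \cite{Kes}.

The endpoints of an edge $e$ are joined inside $\Lambda(e_-,2)$ by $2d$ edge-disjoint paths of length at most $9$, one of which is $e$. Fix such paths in a translation invariant way. Let $\gamma_e$ be one of them whose largest resistance is minimal, and let $Y_e(r)$ be this largest resistance. Then
$$\PP(Y_e>t)\leq\bigl(9\nu((t,\infty))\bigr)^{2d}=9^{2d}\,\PP(Y>t)\;.$$

\begin{lemm}\label{lemmdetour}
For every unit flow $\vartheta$ from $0$ to $v$,
\begin{equation}\label{eqtwosided}
(2d)^{1-p}\min_{e\ni0}r_e\leq f_v(r)\leq C\sum_eY_e(r)|\vartheta(e)|^p\;.
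\end{equation}
If $\tilde r$ differs from $r$ only at $e$, then $f_v(\tilde r)-f_v(r)\leq CY_e(\tilde r)$.
\end{lemm}
\begin{dem}
Every unit flow satisfies $\sum_{e\ni0}|\theta(e)|^p\geq(2d)^{1-p}$, which gives the lower bound. For the upper bound, send $\vartheta(e)$ along $\gamma_e$ for each $e$, and note that an edge lies on a bounded number of the paths $\gamma_e$. For the last claim, start from $\theta^v_r$ and send the current of $e$ along the path $\gamma_e$ defined by $\tilde r$. The new flow is at most $2$ in absolute value on that path.
\end{dem}

In particular, $f_v\in L^2$ if and only if $\EE(Y^2)<\infty$.

Call an edge \emph{regular} if $1/K\leq c_e\leq K$. Call a vertex \emph{white} if all its edges are regular, and \emph{black} otherwise. Two vertices are $*$-adjacent if $|x-y|=1$. Vertices of equal parity have independent colours. Counting paths, we can therefore fix $K$ so large that a given vertex starts a self-avoiding $*$-path of $n$ black vertices with probability at most $e^{-n}$.

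Let $A_x$ consist of $\Lambda(x,2)$ and of the vertices reached from it by a $*$-path whose vertices, after the first, are black and outside $\Lambda(x,2)$. Put $D_x=1+\max_{y\in A_x}|y-x|$. Then
\begin{equation}\label{eqtail}
\PP(D_x>t)\leq Ce^{-t}\;,\qquad\mbox{and }D_{e_-}\mbox{ is independent of }Y_e\;,
\end{equation}
because $D_x$ does not depend on the edges inside $\Lambda(x,2)$.

The \emph{exterior boundary} of a finite $*$-connected set $A$ is the set of vertices which are $*$-adjacent to $A$ and joined to infinity by a lattice path avoiding $A$. It is connected in $\ZZ^d$ (\cite{Kes}, Lemma 2.23; see also Tim\'ar \cite{Tim}). Let the \emph{shell} $S_x$ be the exterior boundary of $A_x$. Let $V_x$ be the set of vertices which cannot be joined to infinity by a lattice path avoiding $A_x$. Then $S_x$ is white, connected and disjoint from $V_x$, and
$$\Lambda(x,2)\subset V_x\;,\qquad\partial V_x\subset S_x\;,\qquad V_x\cup S_x\subset\Lambda(x,D_x)\;.$$

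\subsection{Localization at the poles}

Let $r'$ be an independent copy of $r$. For $B\subset E$, let $r^B$ equal $r'$ on $B$ and $r$ elsewhere. Put
$$B_n=\{e:e_-\in\Lambda_n\}\;,\qquad k_v(e)=\min(|e_-|,|e_--v|)\;,\qquad\|Z\|_0=\|\min(1,|Z|)\|_2\;.$$
The last quantity defines a complete metric for convergence in probability.

\begin{prop}\label{propcrit}
Let $\|\cdot\|$ denote either $\|\cdot\|_0$ or, if $\EE(Y^2)<\infty$, the $L^2$-norm. Suppose that:
\begin{itemize}
\item[(A)] for some $\eps>0$ and all $v,e$, one has $\|f_v(r^{\{e\}})-f_v(r)\|^2\leq C(1+k_v(e))^{-d-\eps}$;
\item[(B)] for every $n$, $f_v(r^{B_n})-f_v(r)$ converges almost surely as $|v|\to\infty$.
\end{itemize}
Then there are numbers $m_v$ and a real random variable $X(r)$ with $\|X\|<\infty$ such that $\|f_v-m_v-X-X\circ\tau_v\|\to0$.
\end{prop}
\begin{dem}
We first claim that, for every $B\subset E$,
\begin{equation}\label{eqES}
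\|f_v(r^B)-f_v(r)\|^2\leq C\sum_{e\in B}(1+k_v(e))^{-d-\eps}\;.
\end{equation}
The Efron--Stein inequality \cite{Ste} states that $\Var(g)\leq\frac12\sum_e\|g(r^{\{e\}})-g(r)\|_2^2$ for $g\in L^2$. Applied conditionally on the resistances outside $B$, it gives the claim for the $L^2$-norm. For $\|\cdot\|_0$, let $m$ be a conditional median of $f_v$, and apply it to $g=T_{-1,1}(f_v-m)$. Since $g$ has conditional median $0$, its conditional second moment is at most twice its conditional variance. Finally, $\min(1,|f_v(r^B)-f_v(r)|)\leq|g(r^B)|+|g(r)|$. This proves (\ref{eqES}).

Let $Z_n(r,r')$ be the limit in (B). The convergence holds for $\|\cdot\|$. In the $L^2$ case, a dominating variable is obtained by changing one edge at a time in Lemma \ref{lemmdetour}. By (\ref{eqES}), $\|Z_n-Z_{n'}\|\leq Cn^{-\eps/2}$ for $n'>n$, so $Z_n$ converges to some $Z$.

Fix $n$, let $|v|>2n$, and put $B=B_n\cup(B_n+v)$. Write
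$$f_v(r')-f_v(r)=\bigl[f_v(r')-f_v(r^B)\bigr]+\bigl[f_v(r^B)-f_v(r^{B_n})\bigr]+\bigl[f_v(r^{B_n})-f_v(r)\bigr]\;.$$
The first bracket has size at most $Cn^{-\eps/2}$ by (\ref{eqES}), and the third tends to $Z_n(r,r')$. Since $f_v=f_{-v}\circ\tau_v$, the second differs from $Z_n(\tau_v(r^{B_n}),\tau_vr')$ by a term which tends to $0$. Approximating $Z_n$ by a function of finitely many resistances, we may replace $r^{B_n}$ by $r$ in this expression. Letting $|v|\to\infty$ and then $n\to\infty$, we get
\begin{equation}\label{eqdiff}
\|f_v(r')-f_v(r)-Z(r,r')-Z(\tau_vr,\tau_vr')\|\longrightarrow0\;.
\end{equation}

Let $r''$ be a third copy, and put $H=Z(r,r')+Z(r',r'')-Z(r,r'')$. By (\ref{eqdiff}), $H+H\circ\tau_v\to0$ in probability. Product measures are mixing, so the sum of two independent copies of $H$ vanishes, and therefore $H=0$ almost surely. By Fubini's theorem we can fix $r^\circ$ such that $X=Z(r^\circ,\cdot)$ satisfies $\|X\|<\infty$ and $Z(r,r')=X(r')-X(r)$ almost surely. With $G_v=f_v-X-X\circ\tau_v$, (\ref{eqdiff}) reads $\|G_v(r')-G_v(r)\|\to0$. By Fubini's theorem again, we may take for $m_v$ a suitable value of $G_v(r')$.
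\end{dem}

\section{Proof of the main results}\label{sec:Zd}

It suffices to prove (\ref{eqlaw}) and its $L^2$ version. Indeed, mixing then gives the convergence in distribution, and $\Var(f_v)\to2\Var(X)$ when $\EE(Y^2)<\infty$. The case $\EE(Y^2)=\infty$ of Theorem \ref{thmmain} is contained in (\ref{eqtwosided}).

To see that $X$ cannot be constant, we argue as in Lemma 3.1 of \cite{BR}. Choose $a<b$ with $\nu((0,a])>0$ and $\nu([b,\infty))>0$, and let $B$ be the set of edges at $0$. With a probability which is positive and independent of $v$, one has $r\leq a$ and $r'\geq b$ on $B$. Using $\theta^v_{r^B}$ as a test flow for $r$ then gives $f_v(r^B)-f_v(r)\geq(b-a)(2d)^{1-p}$. So $f_v-m_v$ cannot converge in probability to a constant.

\subsection{The case $p>d/(d-1)$}

Let $X(r)$ be the minimal energy of a flow with divergence $\mathbf 1_0$. For these values of $p$, the infinite cluster of supercritical bond percolation almost surely carries a nonzero flow from one vertex to infinity with $\sum_e|\theta(e)|^p<\infty$. This is due to Levin and Peres \cite{LP} for $d\geq3$ and to Hoffman \cite{Hof} for $d=2$ (see also \cite{ABBP}). Apply it to the edges with $r_e\leq b$, for $b$ large, and add a finite path from $0$. This shows that $X<\infty$ almost surely.

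Let $X_n$ be the $p$-resistance from $0$ to the complement of $\Lambda_n$. As in Lemma \ref{lemmpot}, $X_n$ increases to $X$. Restricting a flow to two boxes gives $f_v\geq X_n+X_n\circ\tau_v$ for $|v|>2n+2$. Conversely, let $\vartheta_x$ be the optimal flow from $x$ to infinity. Let $t_v$ be the sum, over $x\in\{0,v\}$, of the energy of $\vartheta_x$ outside $\Lambda(x,|v|/3)$. Minkowski's inequality for the flow $\vartheta_0-\vartheta_v$ gives
$$f_v^{1/p}\leq(X+X\circ\tau_v)^{1/p}+2t_v^{1/p}\;.$$
Since $t_v\to0$ in probability, (\ref{eqlaw}) holds with $m_v=0$.

In (\ref{eqtwosided}) we can choose $\vartheta$ deterministic, with $\sum_e|\vartheta(e)|^p$ bounded in $v$. If $\EE(Y^2)<\infty$, Jensen's inequality then shows that the $f_v^2$ are uniformly integrable. Hence $X\in L^2$ and the convergence holds in $L^2$.

\subsection{The case $p\leq d/(d-1)$: some heuristics}

From now on $p\leq d/(d-1)$, that is, $q\geq d\geq2$. If the current spreads evenly, an edge at distance $k$ from the poles carries about $k^{1-d}$, and its influence on $f_v$ is about $k^{-p(d-1)}$. The squares of these influences are summable, since $2p(d-1)>d$. On $\ZZ^2$ the margin vanishes as $p$ decreases to $1$, so we need an almost optimal bound on the current. This is the first of the next two propositions. The second one will give (B).

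\begin{prop}\label{propdecay}
For all $\gamma<d-1$ and $N>0$ there is $C$ such that, for all $v$ and $e$ with $k=k_v(e)\geq1$,
$$\PP\bigl(|\theta^v_r(e)|>k^{-\gamma}\bigr)\leq Ck^{-N}\;.$$
\end{prop}

\begin{prop}\label{propunique}
For almost every $r$, and every $\tilde r\in(0,\infty)^E$ which differs from $r$ on finitely many edges, $\theta^v_{\tilde r}$ converges pointwise as $|v|\to\infty$.
\end{prop}

\subsection{The case $p\leq d/(d-1)$: proof of Theorems \ref{thmmain} and \ref{thmlaw}}

We check the hypotheses of Proposition \ref{propcrit}. For (A), by symmetry it is enough to bound $\Delta=(f_v(r^{\{e\}})-f_v(r))_+$. By Lemma \ref{lemmdetour} we may assume that $k=k_v(e)$ is large. Put $x=e_-$, and choose $\gamma<d-1$ and $\kappa\in(0,1)$ with
$$2p\gamma-2\kappa d(p+1)>d\;.$$
The event $\{D_x>k^\kappa\}$ contributes at most $Ce^{-k^\kappa}$ to $\|\Delta\|^2$. In the $L^2$ case this follows from $\Delta\leq CY_e(r^{\{e\}})$ and the independence in (\ref{eqtail}).

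Suppose that $D_x\leq k^\kappa$, and let $\Theta$ be the maximum of $|\theta_r^v|$ over the edges inside $\Lambda(x,D_x)$. Set the flow to zero on all edges touching $V_x$. This creates divergences on $S_x$. Their sum is zero, since $V_x$ contains no pole, and the sum of their absolute values is at most $CD_x^d\Theta$. Cancel them by a flow on a spanning tree of $S_x$, whose edges are regular. We obtain a unit flow from $0$ to $v$ which avoids $e$. Consequently
$$\Delta\leq CD_x^d(D_x^d\Theta)^p\leq Ck^{\kappa d(p+1)}\Theta^p\;.$$
We always have $\Theta\leq1$. By Proposition \ref{propdecay} and a union bound, $\Theta\leq Ck^{-\gamma}$ outside an event whose probability is $O(k^{-N})$ for every $N$. This proves (A).

For (B), let $r(t)=(1-t)r+tr^{B_n}$. The function $t\mapsto f_v(r(t))$ is an infimum of affine functions, so it is concave, and the optimal flow provides a supergradient. Thus
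$$f_v(r^{B_n})-f_v(r)=\int_0^1\sum_{e\in B_n}(r'_e-r_e)\,|\theta^v_{r(t)}(e)|^p\,dt\;.$$
This converges by Proposition \ref{propunique} and bounded convergence.\hfill$\square$

\section{Decay of the current}\label{sec:decay}

We use the compactness method of Avellaneda and Lin \cite{AL}: at large scales, harmonic functions inherit regularity from a homogenized problem. That problem is constructed by subadditivity, as in Dal Maso and Modica \cite{DM}. The shells take the place of ellipticity.

\subsection{Cut-off functions and an oscillation bound}

Let $Q(z,\delta)=z+[-\delta,\delta)^d$, write $|U|$ for the volume of $U\subset\RR^d$, and let $\rho$ be an integer going to infinity. We use two almost sure facts repeatedly. First, $\max_{x\in\Lambda_\rho}D_x=o(\rho)$, by (\ref{eqtail}). Second, by the ergodic theorem, the average over $\rho Q$ of a given stationary integrable field converges to its mean, simultaneously for all boxes $Q$.

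Let $\pi(x)$ be the lexicographically first vertex of the cluster of $x$ in the graph of non-regular edges. Then $|\pi(x)-x|\leq D_x$, and $\nabla\pi$ vanishes on non-regular edges. Hence the stationary field $h_e=c_e|\nabla\pi(e)|^q$ is integrable. For $\eta:\RR^d\to\RR$, define
$$\eta_\rho(x)=\eta(\pi(x)/\rho)\;.$$
Let $\eta$ be Lipschitz and supported in a cube $Q$. Then $\eta_\rho-\eta(\cdot/\rho)\to0$ uniformly, $\eta_\rho$ is supported within distance $o(\rho)$ of $\rho\supp\eta$, and
\begin{equation}\label{eqcutoff}
\limsup_{\rho\to\infty}\rho^{q-d}\cE(\eta_\rho)\leq C\,\mathrm{Lip}(\eta)^q\,|Q|\;.
\end{equation}

Next, let $E_x$ be the set of regular edges with an endpoint in $\Lambda(x,D_x)$, and put $g_u(x)=\sum_{e\in E_x}|\nabla u(e)|$. Let $s=d-\frac12$, so that $d-1<s<q$. We have $g_u(x)^s\leq CD_x^{ds}\sum_{e\in E_x}|\nabla u(e)|^s$. By (\ref{eqtail}), the stationary field $e\mapsto\sum_{x:\,e\in E_x}D_x^{ds}$ has moments of all orders. Summing over $x$, H\"older's inequality and the ergodic theorem therefore give the following. Almost surely, if $U'$ is a finite union of boxes and $U$ is at positive distance from the complement of $U'$, then for $\rho$ large and all $u$,
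\begin{equation}\label{eqholder}
\Bigl(\rho^{-d}\sum_{x\in\rho U}g_u(x)^s\Bigr)^{1/s}\leq C|U'|^{\frac1s-\frac1q}\bigl(\rho^{-d}\cE(u;\rho U')\bigr)^{1/q}\;.
\end{equation}

The next lemma adapts the classical oscillation estimate on spheres for monotone Sobolev functions.

\begin{lemm}\label{lemmosc}
There is a constant $C_0$ such that almost surely, for all $z\in\RR^d$ and $\delta>0$, the following holds for $\rho$ large enough. If $u$ satisfies the maximum principle in $\rho Q(z,4\delta)$, then
$$\bigl(\osc_{\rho Q(z,2\delta)}u\bigr)^q\leq C_0(\rho\delta)^{q-d}\,\cE\bigl(u;\rho Q(z,4\delta)\setminus\rho Q(z,\delta)\bigr)\;.$$
\end{lemm}
\begin{dem}
Let $U=Q(z,3\delta)\setminus Q(z,2\delta)$ and $x\in\rho U$. The values of $u$ on $V_x$ lie between its extreme values on $S_x$, which is white and connected. Hence $|\nabla u(e)|\leq g_u(x)$ for every edge $e$ at $x$.

The set $\rho U$ contains at least $\rho\delta/2$ disjoint concentric lattice $\ell^\infty$-spheres surrounding $\rho Q(z,2\delta)$. Choose one, $\Sigma$, on which the sum of $g_u^s$ is smallest. Since $s>d-1$, Morrey's inequality applies to the multilinear interpolation of $u$ on each face of $\Sigma$, and gives
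$$\osc_\Sigma u\leq C(\rho\delta)^{1-\frac{d-1}s}\Bigl(\sum_{x\in\Sigma}g_u(x)^s\Bigr)^{1/s}\leq C(\rho\delta)^{1-\frac ds}\Bigl(\sum_{x\in\rho U}g_u(x)^s\Bigr)^{1/s}\;.$$
Conclude with (\ref{eqholder}) and the maximum principle inside $\Sigma$.
\end{dem}

\subsection{The homogenized energy}

For $\xi\in\RR^d$, put $\ell_\xi(x)=\xi\cdot\pi(x)$. For a box $P$, let $P^\circ$ be the set of vertices all of whose edges $e$ satisfy $e_-\in P$. Define
$$M(P,\xi)=\min\{\cE(w;P):w=\ell_\xi\mbox{ outside }P^\circ\}\;.$$

\begin{lemm}\label{lemmF}
There is a deterministic function $F$ such that, almost surely, $M(\rho Q,\xi)/|\rho Q|\to F(\xi)$ for all cubes $Q$ and all $\xi$. Moreover $F^{1/q}$ is a norm, $F$ is strictly convex, and
\begin{equation}\label{eqsemi}
F(\xi+\zeta)+F(\xi-\zeta)-2F(\xi)\leq C(|\xi|+|\zeta|)^{q-2}|\zeta|^2\;.
\end{equation}
\end{lemm}
\begin{dem}
The process $M(\cdot,\xi)$ is stationary, is subadditive under partitions into boxes, and satisfies $0\leq M(P,\xi)\leq C|\xi|^q\sum_{e_-\in P}h_e$. By the subadditive ergodic theorem of Akcoglu and Krengel \cite{AK}, for each $Q$ and $\xi$ the ratio converges almost surely to a constant independent of $Q$. Subadditivity and the bound by $h$ extend the convergence from rational cubes to all cubes. Since $M(P,\cdot)^{1/q}$ is a seminorm, it also extends from rational $\xi$ to all $\xi$, and $F^{1/q}$ is a seminorm.

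Let $w_\xi$ be the minimizer. To get (\ref{eqsemi}), use the test functions $w_\xi\pm\ell_\zeta$, the inequality $|a+b|^q+|a-b|^q-2|a|^q\leq C(|a|+|b|)^{q-2}b^2$, and H\"older's inequality. The test functions $(w_\xi\pm w_\zeta)/2$ and Clarkson's inequality give
$$F\Bigl(\frac{\xi+\zeta}2\Bigr)+F\Bigl(\frac{\xi-\zeta}2\Bigr)\leq\frac{F(\xi)+F(\zeta)}2\;.$$
It only remains to show that $F(\xi)>0$ for $\xi\neq0$.

Take $Q=[0,1)^d$, and let $I$ be a lattice segment joining two opposite faces of $\rho Q$ in direction $i$. The exterior boundary of $\bigcup_{x\in I}A_x$ is white, connected, and contained in $\bigcup_{x\in I}\Lambda(x,D_x)$. Its extreme points in direction $i$ lie outside $\rho Q$, where $w_\xi=\ell_\xi$, and within distance $o(\rho)$ of the two ends of $I$. Following a path between them gives
$$\sum_{x\in I}g_{w_\xi}(x)\geq|\xi_i|\rho-o(\rho)\;,$$
uniformly in $I$. Sum over $I$, and apply (\ref{eqholder}) with $U=Q$ and a slightly larger cube $U'$. This yields $|\xi_i|^q\leq C(F(\xi)+|\xi|^q|U'\setminus Q|)$. Let $U'$ decrease to $Q$.
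\end{dem}

Let $\Omega=(-1,1)^d$. An \emph{$F$-minimizer} is a continuous function $u\in W^{1,q}_{\rm loc}(\Omega)$ such that $\int(F(\nabla u+\nabla\varphi)-F(\nabla u))\geq0$ for all $\varphi\in C_c^\infty(\Omega)$. In the next lemma the resistances near the origin are arbitrary. This will make distant scales independent.

\begin{lemm}\label{lemmcompact}
For almost every $r$ the following holds. Let $\rho_n\to\infty$, and let $r_n\in(0,\infty)^E$ agree with $r$ outside a box of radius $o(\rho_n)$ centred at $0$. Let $u_n$ be harmonic for $r_n$ in $\Lambda_{\rho_n-1}$, with $|u_n|\leq\rho_n$ on $\Lambda_{\rho_n}$. Then a subsequence of $\bar u_n(z)=u_n(\lfloor\rho_nz\rfloor)/\rho_n$ converges locally uniformly in $\Omega$ to an $F$-minimizer.
\end{lemm}
\begin{dem}
Write $\rho=\rho_n$. Conductances and energies refer to $r_n$, whereas $\pi$, $M$ and the shells refer to $r$. Note that (\ref{eqcutoff}) remains true when $\eta$ is constant near $0$. Define measures on $\Omega$ by $\mu_n(U)=\rho^{-d}\cE(u_n;\rho U)$.

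\medskip\noindent\emph{Step 1: bounded energy.} Let $\eta\in C_c^\infty(\Omega)$ take values in $[0,1]$ and equal $1$ near $0$. Let $\hat\eta(e)$ be the larger value of $\eta_\rho$ at the endpoints of $e$. Expanding the identity $\sum_ej_{u_n}\nabla(\eta_\rho^qu_n)=0$ gives
$$\sum_ec_e\hat\eta^q|\nabla u_n|^q\leq2q\rho\sum_ec_e\hat\eta^{q-1}|\nabla u_n|^{q-1}|\nabla\eta_\rho|\;.$$
By H\"older's inequality and (\ref{eqcutoff}), the left side is $O(\rho^d)$. So we may assume that $\mu_n$ converges vaguely to a locally finite measure $\mu$ on $\Omega$.

\medskip\noindent\emph{Step 2: compactness.} Let $U(z,\delta)$ be the closure of $Q(z,4\delta)\setminus Q(z,\delta)$. If it is contained in $\Omega\setminus\{0\}$, Lemma \ref{lemmosc} gives
$$\limsup_n\bigl(\osc_{Q(z,\delta)}\bar u_n\bigr)^q\leq C_0\delta^{q-d}\mu(U(z,\delta))\;.$$
The sets $U(z,5^i\delta)$, $0\leq i\leq J$, are disjoint, so at most one of them contains $0$. Use the one of least measure among the others. As $q\geq d$, the left side is then $O(1/J)$ once $5^J\delta$ is small, locally uniformly in $z$. By the Arzel\`a--Ascoli argument, a subsequence of $\bar u_n$ converges locally uniformly to a continuous function $\bar u$.

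Taking $J=1$, we also get $(\osc_{Q(z,\delta)}\bar u)^q\leq C\delta^{q-d}\mu(Q(z,21\delta))$. Integrating in $z$ shows that the difference quotients of $\bar u$ are bounded in $L^q_{\rm loc}$, so $\bar u\in W^{1,q}_{\rm loc}$. Moreover $\mu(Q(z,\delta))=O(\delta^d)$ for almost every $z$, so $\bar u$ is differentiable almost everywhere, by Stepanov's theorem.

\medskip\noindent\emph{Step 3: $\mu\geq F(\nabla\bar u)\,dz$.} For $0\leq\eta\leq1$, let $\bar\eta(e)$ be the mean of $\eta_\rho$ at the endpoints of $e$. For functions $w,w'$ on $\ZZ^d$, the product rule, Minkowski's inequality and convexity give
\begin{multline}\label{eqglue}
\cE\bigl(\eta_\rho w+(1-\eta_\rho)w';P\bigr)^{1/q}\\
\leq\Bigl(\sum_{e_-\in P}c_e\bigl(\bar\eta|\nabla w|^q+(1-\bar\eta)|\nabla w'|^q\bigr)\Bigr)^{1/q}+\cE(\eta_\rho)^{1/q}\max|w-w'|\;,
\end{multline}
where the maximum is over the endpoints of edges with $\nabla\eta_\rho\neq0$.

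We now use the blow-up method of Fonseca and M\"uller \cite{FM}. Let $z\neq0$ be a point where $\bar u$ is differentiable, with gradient $\xi$, and where $\mu$ has a finite Lebesgue density. Let $Q=Q(z,\delta)$ with $\delta$ small, and let $t\in(0,1)$. Take $\eta$ supported in the interior of $Q$, equal to $1$ on $Q(z,(1-t)\delta)$, with $\mathrm{Lip}(\eta)\leq C/(t\delta)$. Apply (\ref{eqglue}) in $P=\rho Q$ to $w=u_n$ and $w'=\ell_\xi+\rho(\bar u(z)-\xi\cdot z)$. The left side is at least $M(\rho Q,\xi)^{1/q}$. Letting $n\to\infty$,
$$F(\xi)^{1/q}\leq\Bigl(\frac{\mu(\overline Q)}{|Q|}+Ct|\xi|^q\Bigr)^{1/q}+\frac C{t\delta}\sup_{y\in Q}|\bar u(y)-\bar u(z)-\xi\cdot(y-z)|\;.$$
Let $\delta\to0$ and then $t\to0$. The density of $\mu$ at $z$ is thus at least $F(\xi)$.

\medskip\noindent\emph{Step 4: minimality.} Let $\varphi\in C_c^\infty(\Omega)$. Let $\eta\in C_c^\infty(\Omega)$ take values in $[0,1]$ and equal $1$ near $\supp\varphi\cup\{0\}$. Let $\Omega'$ be a cube with closure in $\Omega$ whose interior contains $\supp\eta$. Given $\kappa\in(0,1)$, choose $\chi\in C_c^\infty(\RR^d)$, constant near $0$, within $\kappa$ of $\bar u+\varphi$ both in $L^\infty(\Omega')$ and in $W^{1,q}(\Omega')$. Such a function is obtained by mollifying and then flattening in a small ball.

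Partition $\RR^d$ into cubes $Q$ of side $\delta$. Let $\xi_Q$ be the gradient of $\chi$ at the centre of $Q$, and let $w_Q$ be the minimizer for $M(\rho Q,\xi_Q)$. Put
$$w_n=\rho\chi_\rho+\sum_Q(w_Q-\ell_{\xi_Q})\;.$$
Take $\delta$ small and $n$ large, and write $C_\chi$ for constants depending on $\chi$. The gradient of $w_n$ vanishes on the edges where $r_n\neq r$. The maximum principle for $w_Q$ gives $|w_n-\rho\chi(\cdot/\rho)|\leq C_\chi\delta\rho$. If $e_-\in\rho Q$, then $|\nabla w_n(e)-\nabla w_Q(e)|\leq C_\chi\delta|\nabla\pi(e)|$. Hence Lemma \ref{lemmF} gives
$$\limsup_{\delta\to0}\,\limsup_{n\to\infty}\,\rho^{-d}\sum_ec_e\bar\eta|\nabla w_n|^q\leq\int\eta F(\nabla\chi)\;.$$

Apply (\ref{eqglue}) in $P=\rho\Omega'$ to $w=w_n$ and $w'=u_n$. Since $u_n$ is harmonic, the left side is at least $\cE(u_n;P)^{1/q}$. The maximum is at most $(\kappa+C_\chi\delta+o(1))\rho$, and all the energies are $O(\rho^d)$. Raise to the power $q$, divide by $\rho^d$, and cancel the terms $(1-\bar\eta)c_e|\nabla u_n|^q$. Letting $n\to\infty$, $\delta\to0$ and $\kappa\to0$, in this order, we obtain
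$$\int\eta\,d\mu\leq\int\eta F(\nabla\bar u+\nabla\varphi)\;.$$
By Step 3, and since $\eta=1$ on $\supp\varphi$, the function $\bar u$ is an $F$-minimizer.
\end{dem}

\subsection{Regularity of the limit}

The Hessian of $F$ may be degenerate: for unit resistances, $F(\xi)=\sum_i|\xi_i|^q$. Gradient estimates for such orthotropic energies were obtained by Bousquet, Brasco, Leone and Verde \cite{BBLV} and by Bousquet and Brasco \cite{BB}. Koch and Sch\"affner \cite{KS} proved estimates of this kind for homogenized operators of $p$-Laplace type, and deduced large-scale regularity in periodic media. We claim no novelty for the next lemma, and include a short proof for completeness.

\begin{lemm}\label{lemmreg}
For every $\alpha\in(0,1)$ there is $C_\alpha$ such that every $F$-minimizer with $|u|\leq1$ satisfies $\osc_{Q(0,\lambda)}u\leq C_\alpha\lambda^\alpha$ for $0<\lambda<1$.
\end{lemm}
\begin{dem}
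In this proof $|\cdot|$ is the Euclidean norm, and $W=1+|\xi|^2$. For $\eps<1$, let $F_\eps=F*\phi_\eps+\eps W^{q/2}$, where $\phi_\eps$ is a standard even mollifier. Let $A=D^2F_\eps$. By Lemma \ref{lemmF}, with $C$ independent of $\eps$,
$$F\leq F_\eps\leq CW^{\frac q2},\quad|\nabla F_\eps|\leq CW^{\frac{q-1}2},\quad\nabla F_\eps\cdot\xi\geq\tfrac1CW^{\frac q2}-C,\quad\eps W^{\frac q2-1}\leq A\leq CW^{\frac q2-1}.$$
By Minkowski's inequality $F_\eps^{1/q}$ is convex. Differentiating twice, this gives
\begin{equation}\label{eqradial}
(\nabla F_\eps\cdot y)^2\leq pF_\eps\,Ay\cdot y\qquad\mbox{for all }y\in\RR^d\;.
\end{equation}

Let $u_\eps$ minimize $\int F_\eps(\nabla\,\cdot)$ on the ball of radius $3/4$, with the boundary values of $u$. By the classical theory of non-degenerate integrands with standard growth, $u_\eps$ is smooth in the interior (Giusti \cite{Giu}, Chapters 8 and 10). Truncation shows that $|u_\eps|\leq1$. As $\eps\to0$, the $u_\eps$ form a minimizing family for $F$. By strict convexity they converge to $u$ weakly in $W^{1,q}$.

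Evaluate $W$, $A$ and $\nabla F_\eps$ at $\xi=\nabla u_\eps$. Let $m\geq1$, and let $\eta\geq0$ be a cut-off function in the ball. Test the equation $\dive(A\nabla\partial_iu_\eps)=0$ against $\eta^2W^m\partial_iu_\eps$, sum over $i$, and drop a nonnegative term. This gives
$$\frac m2\int\eta^2W^{m-1}A\nabla W\cdot\nabla W\leq-\int\eta W^mA\nabla W\cdot\nabla\eta\;.$$
By the Cauchy--Schwarz inequality,
$$I:=\int\eta^2W^{m-1}A\nabla W\cdot\nabla W\leq\frac C{m^2}\,J\;,\qquad\mbox{where }J=\int(\eta^2+|\nabla\eta|^2)W^{m+\frac q2}\;.$$

Put $N=m+1+\frac q2$ and $G=\int\eta^2W^N$. Test $\dive\nabla F_\eps(\nabla u_\eps)=0$ against $\eta^2W^{m+1}u_\eps$. Using $|u_\eps|\leq1$ and $q\geq2$, and then (\ref{eqradial}), we get
\begin{align*}
G&\leq CJ+Cm\int\eta^2W^m|\nabla F_\eps\cdot\nabla W|+C\int\eta|\nabla\eta|W^{m+\frac{q+1}2}\\
&\leq CJ+Cm\sqrt{GI}+C\sqrt{GJ}\;.
\end{align*}
Hence $G\leq CJ$. Take $\eta=\zeta^N$, where $\zeta$ is a fixed cut-off function equal to $1$ on the ball of radius $1/2$. Then $\int(\zeta^2W)^N\leq CN^2\int(\zeta^2W)^{N-1}$, and H\"older's inequality bounds $\zeta^2W$ in $L^N$, uniformly in $\eps$ and $u$. So $\nabla u$ is bounded in $L^{2N}$ on the ball of radius $1/2$, for arbitrarily large $N$. Morrey's inequality concludes the proof.
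\end{dem}

\subsection{Proof of Proposition \ref{propdecay}}

Fix $0<\alpha<\alpha'<1$, and an integer $L\geq16$ with $C_{\alpha'}(2/L)^{\alpha'}<L^{-\alpha}$. Let $m\geq1$ be an integer. We say that scale $j$ is \emph{good} if the following two properties hold, with $\rho=L^j$.
\begin{itemize}
\item[(i)] For every $\tilde r$ equal to $r$ on the edges with $e_-\notin\Lambda_{\rho/L^m}$, and every $u$ harmonic for $\tilde r$ in $\Lambda_{\rho-1}$, one has $\osc_{\Lambda_{\rho/L}}u\leq L^{-\alpha}\osc_{\Lambda_\rho}u$.
\item[(ii)] For every $u$ satisfying the maximum principle in $\Lambda_{\rho/2}$, one has $(\osc_{\Lambda_{\rho/L}}u)^q\leq C_0\rho^{q-d}\cE(u;\Lambda_\rho\setminus\Lambda_{\rho/L})$.
\end{itemize}
These are closed conditions on the resistances of the edges with $e_-\in\Lambda_{L^j}\setminus\Lambda_{L^{j-m}}$.

Let $\mathcal T_m$ be the event that all large scales are good. Almost surely, $\mathcal T_m$ occurs for some $m$. Indeed, (ii) holds for large $j$ by Lemma \ref{lemmosc}. Suppose that for every $m$, (i) fails at some scale $j_m\geq m$. Normalize the corresponding functions so that $|u|\leq\rho=\osc_{\Lambda_\rho}u$ on $\Lambda_\rho$. Lemma \ref{lemmcompact} then produces an $F$-minimizer, bounded by $1$, with oscillation at least $L^{-\alpha}$ on $Q(0,2/L)$. This contradicts Lemma \ref{lemmreg}.

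Each $\mathcal T_m$ is a tail event. By Kolmogorov's zero-one law we can fix $m$ with $\PP(\mathcal T_m)=1$. The probability $\eps_j$ that scale $j$ is not good then tends to $0$. Let $\Gamma_J$ be the number of scales in $\{1,\dots,J\}$ which are not good. Scales congruent modulo $m$ are independent. Hence, by H\"older's inequality, for every $t>0$,
$$\EE(e^{t\Gamma_J})\leq\prod_{j\leq J}(1+e^{tm}\eps_j)^{1/m}=e^{o(J)}\;.$$
So for each $\kappa\in(0,1/3)$, $\PP(\Gamma_J>\kappa J)$ decays faster than any exponential in $J$.

Now let $k=k_v(e)$ be large, put $x=e_-$, and centre the scales at $x$. Let $J$ be the largest integer with $L^J\leq k/2$, and let $j_0=\lceil\kappa J\rceil$. Outside an event of probability $O(k^{-N})$, we have $\Gamma_J\leq\kappa J$ and $D_x\leq L^{j_0}$. Assume both. Let $u$ be the potential of $\theta^v_r$, and put
$$\omega_j=\osc_{\Lambda(x,L^j)}u\;,\qquad\beta=\frac{q-d}{q-1}\geq0\;.$$
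Let $j^*$ be the largest good scale not exceeding $J$. Apply (ii) to the truncation of $u$ at its extreme values on $\Lambda(x,L^{j^*-1})$. By (\ref{eqtrunc}), $\omega_{j^*-1}^q\leq C_0k^{q-d}\omega_{j^*-1}$, so $\omega_{j^*-1}\leq Ck^\beta$. The sequence $\omega_j$ is nondecreasing, and there are at least $(1-2\kappa)J-2$ good scales strictly between $j_0$ and $j^*$. Thus (i) gives
$$\omega_{j_0}\leq Ck^{\beta-(1-2\kappa)\alpha}\;.$$

Finally, suppose that $\theta^v_r(e)\neq0$, and let $t$ be the larger value of $u$ on $e$. Sum the node law over $V'=\{y\in V_x:u(y)\geq t\}$. Every edge from $V_x\setminus V'$ to $V'$, including $e$, carries a positive current into $V'$. Therefore $|\theta^v_r(e)|$ is at most the sum of $|\theta_r^v|$ over the edges from $V_x$ to $S_x$. These edges are regular, so
$$|\theta^v_r(e)|\leq CD_x^d\,\omega_{j_0}^{q-1}\leq Ck^{\kappa d+(q-1)(\beta-(1-2\kappa)\alpha)}\;.$$
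As $\alpha\to1$ and $\kappa\to0$, the exponent tends to $(q-1)(\beta-1)=1-d$. So it can be made smaller than $-\gamma$.\hfill$\square$

\section{The current from the origin to infinity}\label{sec:unique}

We prove Proposition \ref{propunique} by showing that there is only one limit point. The argument combines Moser's logarithmic estimate with a level set version of the ratio method of D\'\i az and Sa\'a \cite{DS}.

Fix $r$ for which (\ref{eqcutoff}) and Lemma \ref{lemmosc} hold, and work with the resistances $\tilde r$. We use these two estimates only far from the origin, where $\tilde r=r$. By Lemma \ref{lemmpot}, the flows $\theta^v_{\tilde r}$ are relatively compact for pointwise convergence. Every limit point as $|v|\to\infty$ has the form $j_w$, where
\begin{equation}\label{eqgreen}
w\geq w(0)=0\;,\qquad\dive j_w=\mathbf 1_0\;,\qquad\cE(T_{a,b}\circ w)\leq b-a\quad(a\leq b)\;.
\end{equation}
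Since $\ZZ^d\setminus\{0\}$ is connected, the comparison principle shows that $w>0$ there.

Let $\cA_i=\cA_i(\rho)=\{x\in\ZZ^d:2^{-i}\rho\leq|x|\leq2^i\rho\}$. Cover $\cA_i$ by a bounded number of overlapping cubes, and apply Lemma \ref{lemmosc} to each. For $i\leq3$, $\rho$ large, and every $\psi$ satisfying the maximum principle outside $\Lambda_1$, we get
\begin{equation}\label{eqannulus}
(\osc_{\cA_i}\psi)^q\leq C\rho^{q-d}\cE(\psi;\cA_{i+1})\;.
\end{equation}
Fix a smooth function $\eta\geq0$ equal to $1$ on $[-1,1]^d$ and supported in $[-\frac32,\frac32]^d$.

\begin{lemm}\label{lemmgrowth}
If $w$ satisfies (\ref{eqgreen}), then for $\rho$ large, $\sum_e|j_w||\nabla\eta_\rho|\leq C$ and $\min_{\cA_3}w\geq\rho^\beta/C$.
\end{lemm}
\begin{dem}
Let $\omega=\osc_{\cA_1}w$, and truncate $w$ at its extreme values on $\cA_1$. By (\ref{eqgreen}), the edges inside $\cA_1$ carry energy at most $\omega$. By (\ref{eqannulus}), $\omega\leq C\rho^\beta$. The gradient of $\eta_\rho$ is supported on these edges. Summation by parts, H\"older's inequality and (\ref{eqcutoff}) give
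$$1\leq\sum_e|j_w||\nabla\eta_\rho|\leq C(\omega\rho^{-\beta})^{1/p}\leq C\;.$$
This proves the first claim, and shows that $\max_{\cA_1}w\geq\omega\geq\rho^\beta/C$. It remains to bound $\osc_{\cA_3}\log w$.

Let $\zeta\geq0$ be smooth, compactly supported in $\RR^d\setminus\{0\}$, and equal to $1$ near $\{\frac1{16}\leq|z|\leq16\}$. Then $\sum_ej_w\nabla(\zeta_\rho^qw^{1-q})=0$. Consider an edge $e=xy$ with $w(x)>w(y)>0$, and put $b=1-w(y)/w(x)$. Its term in this sum is
$$c_eb^{q-1}\bigl(\zeta_\rho(x)^q-(1-b)^{1-q}\zeta_\rho(y)^q\bigr)\;.$$
By convexity, $\zeta_\rho(x)^q\leq(1-\frac b2)^{1-q}\zeta_\rho(y)^q+(\frac b2)^{1-q}|\nabla\zeta_\rho(e)|^q$. Also
$$b^{q-1}\bigl((1-b)^{1-q}-(1-\tfrac b2)^{1-q}\bigr)\geq\tfrac1C|\log(1-b)|^q\qquad(0<b<1)\;,$$
as one sees by examining both ends of the interval. So the term is at most
$$2^{q-1}c_e|\nabla\zeta_\rho(e)|^q-\tfrac1C\,c_e\zeta_\rho(y)^q|\nabla\log w(e)|^q\;.$$
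Summing, $\cE(\log w;\cA_4)\leq C\cE(\zeta_\rho)\leq C\rho^{d-q}$. By (\ref{eqannulus}), $\osc_{\cA_3}\log w\leq C$.
\end{dem}

\begin{dem}[Proof of Proposition \ref{propunique}]
Suppose that $w\neq w'$ both satisfy (\ref{eqgreen}). If $w-w'$ had constant sign, it would have an extremum at $0$, and would vanish by the comparison principle. Hence, for some $\delta\in(0,1)$, the ratio $t=w/w'$ on $\ZZ^d\setminus\{0\}$ takes a value above $1+\delta$ and a value below $1-\delta$.

For $\lambda>0$, the comparison principle shows that the sets $\{w>\lambda w'\}$ and $\{w<\lambda w'\}$ have no finite component. Consequently $\psi=T_{1-\delta,1+\delta}\circ t$ satisfies the maximum principle outside $\Lambda_1$, and $\osc_{\cA_1}\psi=2\delta$ for all large $\rho$. Put
$$S=\sum_{e\not\ni0}c_e\bigl(\min_ew'\bigr)^{q-1}|\nabla\psi(e)|^q\;.$$
Recall that $\beta(q-1)=q-d$. By (\ref{eqannulus}) and Lemma \ref{lemmgrowth}, the edges with $e_-\in\cA_2(\rho)$ contribute at least $\delta^q/C$ to $S$, for every large $\rho$. Therefore $S=\infty$.

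On the other hand, for $|\lambda-1|<\delta$, let $U=\{w>\lambda w'\}$ and $j=j_w-\lambda^{q-1}j_{w'}$. Let $e=xy$ with $x\in U$ and $y\notin U$. Then $j(yx)>0$. If moreover $y\neq0$, then
\begin{align*}
w(x)-w(y)-\lambda(w'(x)-w'(y))&=w'(x)(t(x)-\lambda)+w'(y)(\lambda-t(y))\\
&\geq\bigl(\min_ew'\bigr)|\nabla\psi(e)|\;.
\end{align*}
Since $q\geq2$, the function $a\mapsto|a|^{q-2}a$ increases by at least $2^{2-q}b^{q-1}$ over any interval of length $b$. Thus
\begin{equation}\label{eqflux}
j(yx)\geq2^{2-q}c_e\bigl(\min_ew'\bigr)^{q-1}|\nabla\psi(e)|^{q-1}\;.
\end{equation}
The divergence of $j$ vanishes on $U$, so $\sum_ej\,\nabla(\eta_\rho\mathbf 1_U)=0$. By Lemma \ref{lemmgrowth},
$$\sum_{x\in U,\;y\notin U,\;y\sim x}\eta_\rho(x)j(yx)\leq\sum_e|j||\nabla\eta_\rho|\leq C\;.$$
Let $\rho\to\infty$, insert (\ref{eqflux}), and integrate over $\lambda\in(1-\delta,1+\delta)$. An edge $e\not\ni0$ joins $U$ to its complement for a set of $\lambda$ of length $|\nabla\psi(e)|$. We obtain $S<\infty$, a contradiction.
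\end{dem}

\section{Remarks and questions}\label{sec:remarks}

Our use of homogenization is qualitative. It gives no rate in (\ref{eqlaw}), no expansion of the constants $m_v$, and no control of $\sigma^2$ as a function of $p$. The last point is of interest because $p=1$ is first passage percolation.

\begin{question}
On $\ZZ^2$, with exponential resistances, how does $\sigma^2$ behave as $p$ decreases to $1$?
\end{question}

We have also assumed throughout that the resistances are positive and finite.

\begin{question}
Does Theorem \ref{thmlaw} extend to laws with atoms at $0$ and $\infty$, when the edges of zero resistance are subcritical, the edges of finite resistance are supercritical, and both poles are conditioned to lie in the infinite cluster?
\end{question}

\end{document}
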